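# A short proof that strictly metrizable graphs are minor-closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is strictly metrizable if every consistent system of paths in it is the system of unique shortest paths for some positive edge weights. Chudnovsky, Cizma and Linial proved that this class is minor-closed, by first establishing a structure theorem for it. We give a short, self-contained proof that uses no classification. In a minimal counterexample, four neighbours of the contracted edge yield a $K_{2,4}$, $K_{3,3}$ or prism minor, and each of these is excluded by a cyclic chain of inequalities.

## 1. Introduction

Graphs are finite and simple, and parallel edges created by a contraction are merged. We write $G\setminus e$ for edge deletion and $G-X$ for vertex deletion. If $T$ is a path or a tree, $T[s,t]$ is its subpath from $s$ to $t$.

A *consistent path system*, or simply a *system*, in $G$ chooses one path $P_{st}=P_{ts}$ between every two vertices $s,t$ of the same component, so that every subpath of a chosen path is chosen. One-vertex paths count as chosen. The subpath condition is equivalent to closure under nonempty intersections, which is the definition in [1].

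Positive edge weights *realize* a system if each chosen path is strictly lighter than every other path with the same ends. It is then also strictly lighter than every other walk with those ends. A graph is *strictly metrizable* (s.m.) if every system in it can be realized. In particular, a disconnected graph is s.m. exactly when its components are.

**Theorem** (Chudnovsky, Cizma and Linial [1]). *Every minor of a strictly metrizable graph is strictly metrizable.*

### Previous work

Cizma and Linial [2] introduced the class and proved that it is closed under topological minors. They also proved that adding a *compliant* edge, defined below, preserves it. The proof in [1] quotes these two results and then has four stages.

1. It gives certificates that nine small graphs are not s.m. Eight of them are used in the proof.
2. It shows, through a lemma on "halos" and a case analysis, that a 2-connected s.m. graph without compliant edges has no two disjoint cycles.
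3. It applies Lovász's classification of graphs without two disjoint cycles to obtain a structure theorem with six families.
4. It examines the edge contractions in each family.

This is the only proof known to me. Wang [3] has since classified the s.m. theta graphs. That paper also announces an unpublished forbidden-minor characterization, which uses the theta classification as an input and which I have not seen. For the related notion in which ties between shortest paths are allowed, see [4, 5].

### What is new

The contribution is a direct proof of the Theorem. It does not use the disjoint-cycles analysis, Lovász's theorem, the structure theorem or the family-by-family check. In their place are one short induction (Lemma 4) and an argument about four neighbours of the contracted edge. Two uniform arguments (Lemmas 2 and 3) replace the list of certificates. The proof does not recover the structure theorem of [1], which is of independent interest.

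Sections 2 and 3 prove the Theorem from the reduction rules of [2], which are also the starting point of [1]. Section 4 proves those rules, so no result about path systems is assumed.

## 2. Reduction rules and two obstructions

An edge $uv$ of a graph $H$ is *compliant* if there is a $u$–$v$ path $R$ of length at least 2 whose inner vertices all have degree 2 in $H$. The following rules are known from [2] and are proved in Section 4.

**Lemma 1.**

- **(a)** *Every subgraph of an s.m. graph is s.m.*
- **(b)** *If $G$ is s.m. and the edge $e$ has an end of degree at most 2, then $G/e$ is s.m.*
- **(c)** *A graph is s.m. if all its blocks are.*
- **(d)** *Let $uv$ be a compliant edge of $H$, with path $R$. If $H\setminus uv$ and the cycle $R+uv$ are s.m., then so is $H$.*

The first obstruction rests on the classical four-point condition for trees. It covers Graphs 1, 6, 7 and 8 of the nine in [1] at once.

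**Lemma 2.** *A graph with a $K_{2,4}$ minor is not s.m.*

*Proof.* Let $X$ and $Y$ be the branch sets of the two vertices of degree 4. Take an $X$–$Y$ path through each of the other four branch sets, and let $L$ consist of one inner vertex from each path. Cut the paths at $L$, attach the halves to spanning trees of $X$ and $Y$, and repeatedly delete leaves outside $L$. This gives trees $S$ and $T$ that both have leaf set $L$ and are otherwise disjoint. By Lemma 1(a), it suffices to show that $S\cup T$ is not s.m.

A *pairing* is one of the three partitions of $L$ into two pairs. Given positive weights and a pairing $\pi$, let $S(\pi)$ be the sum of the weights of the two paths of $S$ that join the pairs of $\pi$. Define $T(\pi)$ likewise.

A tree with four leaves consists of a central path, possibly a single vertex, with two legs at each end. The two paths of a pairing cover each leg once and the central path at most twice. For at least two pairings they cover the central path exactly twice. So in each tree at least two pairings are heaviest, whatever the weights. We can therefore fix distinct pairings $\pi,\sigma$ such that
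$$S(\sigma)\le S(\pi)\quad\text{and}\quad T(\pi)\le T(\sigma)\qquad\text{for all positive weights.}$$

Fix $a\in L$, and choose paths in $S\cup T$ as follows.

- Join two vertices of $L$ in $S$ if they form a pair of $\pi$, and in $T$ otherwise.
- Join two vertices of the same tree, not both in $L$, in that tree.
- Join $s\in S-L$ to $t\in T-L$ by $S[s,a]$ followed by $T[a,t]$.

Every nontrivial proper subpath of a chosen path is of the second or third kind, so this is a system. Weights realizing it would satisfy
$$S(\pi)<T(\pi)\le T(\sigma)<S(\sigma)\le S(\pi),$$
which is impossible. ∎

The complement of a cubic graph on six vertices is either two triangles or a 6-cycle. So the only such cubic graphs are $K_{3,3}$ and the triangular prism. Both are on the list in [1], and one argument handles both.

**Lemma 3.** *A graph with a six-vertex cubic minor is not s.m.*

*Proof.* A graph with a cubic minor contains a subdivision of it, since each branch set has only three edges to connect. By Lemma 1(a,b), it suffices to treat $K_{3,3}$ and the prism themselves.

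Each has a perfect matching $e_0,e_1,e_2$ in which the ends of any two edges induce a 4-cycle. In $K_{3,3}$ take any perfect matching, and in the prism take the edges between the two triangles. Read indices modulo 3.

Choose every edge as a path. Two nonadjacent vertices are opposite corners of exactly one of the three 4-cycles, say the one containing $e_i$ and $e_{i+1}$. Join them by the two-edge path of this cycle that contains $e_i$. This is a system.

Suppose $w$ realizes it. In the cycle containing $e_i$ and $e_{i+1}$, each of the two chosen two-edge paths is lighter than its complement. Adding these two inequalities cancels the other two edges of the cycle and gives $w(e_i)<w(e_{i+1})$. Thus
$$w(e_0)<w(e_1)<w(e_2)<w(e_0),$$
which is impossible. ∎

## 3. Proof of the Theorem

We need one fact about graphs. The claim in its proof is a variant of the halo lemma of [1] and of the description of rooted $K_{2,2}$ minors by Ellingham, Marshall, Ozeki and Tsuchiya [6].

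**Lemma 4.** *Let $H$ be 2-connected, with no compliant edge and no $K_{2,4}$ minor. Then $H-\{u,v\}$ is connected for every edge $uv$.*

*Proof.* We prove the following claim by induction on $|D|$.

> If $uv$ is an edge and $D$ is the vertex set of a component of $H-\{u,v\}$, then we can contract edges of $H[D\cup\{u,v\}]$, keeping $u$ and $v$ distinct, so that $u$ and $v$ have two common neighbours there.

This suffices, since two components would give four common neighbours and hence a $K_{2,4}$ minor.

By 2-connectivity, both $u$ and $v$ have neighbours in $D$. Let $R$ be a shortest $u$–$v$ path whose interior is nonempty and lies in $D$. Its only chord is $uv$. If $R$ contained all of $D$, then $uv$ would be compliant. So there is a component of $H[D]-V(R)$, with vertex set $D_1$ say. The neighbours of $D_1$ lie on $R$, and by 2-connectivity there are at least two.

Suppose some vertex $r$ of $R$ lies strictly between two of these neighbours. Contract $D_1$ to one vertex, and contract the two components of $R-r$ onto $u$ and $v$. Then $r$ and the contracted $D_1$ are common neighbours of $u$ and $v$.

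Otherwise $D_1$ has exactly two neighbours $u_1,v_1$, and they are consecutive on $R$, say with $u_1$ nearer to $u$. Apply induction to the edge $u_1v_1$ and the smaller set $D_1$. Then contract $R[u,u_1]$ onto $u$ and $R[v_1,v]$ onto $v$. ∎

**Proof of the Theorem.** By Lemma 1(a), it suffices to show that contracting an edge preserves strict metrizability. Suppose that $G$ is s.m. and $H=G/xy$ is not, with $|V(G)|+|E(G)|$ as small as possible. Let $z$ be the contracted vertex. By Lemma 2, $G$ has no $K_{2,4}$ minor, so neither does $H$.

*Step 1: four neighbours.* The vertices $x$ and $y$ have no common neighbour $c$, since otherwise $G\setminus yc$ would be a smaller counterexample. By Lemma 1(b), both have degree at least 3. So there is a set $L=\{a,a',b,b'\}$ of four distinct vertices outside $\{x,y\}$ with
$$xa,\ xa',\ yb,\ yb'\in E(G).$$

Every proper subgraph of $H$ is contained in $G_0/xy$ for some proper subgraph $G_0$ of $G$ containing $xy$. It is therefore s.m., by minimality and Lemma 1(a). Hence $H$ is 2-connected, by Lemma 1(c). Since $z$ has degree at least 4, every cycle of $H$ is a proper subgraph. Hence $H$ has no compliant edge, by Lemma 1(d).

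Put $F=G-\{x,y\}=H-z$. Lemma 4, applied to the edge $zc$, shows that $F-c$ is connected for every $c\in L$.

*Step 2: a 4-cycle on these neighbours.* Define a graph $K$ on $L$ by joining two vertices if they are adjacent in $F$, or if they both have a neighbour in the same component of $F-L$. For each $c\in L$, the graph $K-c$ is connected, because $F-c$ is. So $K$ has minimum degree at least 2. Its non-edges thus form a matching, and $K$ contains a 4-cycle $Z$.

Let $D$ be a component of $F-L$. It has at most three neighbours in $L$, since otherwise $D$, $z$ and $L$ would give a $K_{2,4}$ minor of $H$. Any three vertices of $Z$ span a two-edge path of $Z$. So the edges of $Z$ with both ends adjacent to $D$, if there are any, all contain some one vertex. Contract $D$ onto that vertex. This makes all of them actual edges.

After doing this for every $D$, we have a minor of $G$ that contains $Z$ and the edges $xy,xa,xa',yb,yb'$. These nine edges form a cubic graph on six vertices, contradicting Lemma 3. ∎

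## 4. Proof of the reduction rules

No novelty is claimed for Lemma 1. We prove it to keep the paper self-contained.

**(a)** Isolated vertices are irrelevant, so it suffices to delete one edge $f=pq$ from an s.m. graph $G$. Take a system in $G\setminus f$. If $f$ is not a bridge, this is already a system in $G$. If $f$ is a bridge, it becomes one when we add the paths $P_{sp}\,f\,P_{qt}$ across $f$. Realize the system in $G$ and restrict the weights.

**(b)** Let $e=xy$ with $\deg y\le2$. Either $G/e=G-y$, and (a) applies, or $G$ arises from $G/e$ by subdividing an edge $xb$ with the vertex $y$.

In the second case, take a system in $G/e$ and subdivide $xb$ in every chosen path that uses it. Obtain $P_{yt}$ from $P_{xt}$ by deleting $x$ if $P_{xt}$ contains $y$, and by prefixing $y$ otherwise.

This is a system in $G$. Only subpaths with an end at $y$ need checking. A subpath $yb\dots t$ extends to $P_{xt}=xyb\dots t$, and a subpath $yx\dots t$ is $y$ followed by $P_{xt}$. Both are therefore chosen. Realize this system by $w$, and give $xb$ the weight $w(xy)+w(yb)$.

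**(c)** A path between two vertices of a block stays in that block, so a system restricts to each block. Realize these restrictions separately. All paths with given ends pass through the same blocks, entering and leaving them at the same vertices. The combined weights therefore realize the whole system.

**(d)** The idea is to fold the edge $uv$ onto $R$, realize the folded system, and break the resulting ties with weights on the cycle $C=R+uv$.

Take a system in $H$. If the edge $uv$ is not chosen, no chosen path uses it. In that case realize the system in $H\setminus uv$ and give $uv$ a sufficiently large weight.

So assume $P_{uv}=uv$. A path that leaves $C$ and returns to it has a $u$–$v$ subpath other than $uv$, so it is not chosen. Hence the system restricts to $C$, and a chosen path that meets $C$ meets it in a chosen path. Let $w_C$ realize the restriction, and put $w_C=0$ outside $C$.

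*The folding.* Define
$$A=\{r\in V(R):u\in P_{rv}\},\qquad B=\{r\in V(R):v\in P_{ru}\}.$$
For $r\in A$, the path $P_{rv}$ is $R[r,u]$ followed by $uv$. Taking subpaths shows that $R[r,u]$ lies in $A$ and that $r\notin B$. Thus $A$ is a segment of $R$ containing $u$. Symmetrically, $B$ is a segment containing $v$, and the two are disjoint.

Obtain $H'$ from $H\setminus uv$ by contracting $A$ onto $u$ and $B$ onto $v$. By (b), $H'$ is s.m. Write $s'$ for the image of a vertex $s$. For a path $Q$ in $H$, let $Q'$ be the walk in $H'$ obtained by replacing $uv$ with $R$ and then contracting. We need two observations.

1. *If $s,t\in R$, then $P_{st}'=R'[s',t']$.* Indeed, $P_{st}$ is either a subpath of $R$ or an arc of $C$ through $uv$. In the second case it has one end in $A$ and the other in $B$, and its image is $R'$.

2. *If $s\in R$, $t\notin R$, and $u$ lies on $P_{sv}$ or on $P_{tv}$, then $P_{st}=P_{su}P_{ut}$.* Indeed, $P_{st}$ must contain $u$ or $v$. If it contains $v$, then it equals $P_{sv}P_{vt}$ and so contains $u$ as well. The same statement holds with $u$ and $v$ exchanged.

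*The walks $P_{st}'$ form a system in $H'$.* First, $P_{st}'$ depends only on $s'$ and $t'$. For $s,t\in R$ this is observation 1. For $s\in A$ and $t\notin R$, the two observations give $P_{st}'=P_{ut}'$, and the case $s\in B$ is symmetric. In the remaining cases neither end is contracted.

Second, the family is closed under subwalks. A subwalk of $P_{st}'$ is the image of a subpath of $P_{st}$, unless it has an end $m$ in the interior of a copy of $R'$ that replaced $uv$. If such a subwalk stays within that copy, observation 1 applies. Otherwise, up to symmetry, it is $R'[m,u]\,P_{up}'$ for some $p\notin R$ with $u\in P_{pv}$. By the two observations, this is $P_{mp}'$.

Finally, the only closed walks in the family are the trivial walks $P_{ss}'$. So no member repeats a vertex, and the family is a system.

*The weights.* Let $w'$ realize this system, and put $w_0(f)=w'(f')$ for each edge $f$ of $H$. Then $w_0(Q)=w'(Q')$ for every path $Q$. Also $w_0$ is nonnegative, and positive outside $C$. Hence $w=w_0+\varepsilon w_C$ is positive for every $\varepsilon>0$.

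Let $P$ be a chosen path and $Q$ another path with the same ends.

- If $Q'\ne P'$, then $w_0(P)<w_0(Q)$. So $w(P)<w(Q)$ for all sufficiently small $\varepsilon$.
- If $Q'=P'$, then $w_0(P)=w_0(Q)$, and $P$ and $Q$ have the same edges outside $C$. The symmetric difference of their edge sets is nonempty, has all degrees even, and lies in $C$. It is therefore $E(C)$, so $P$ and $Q$ use complementary arcs of $C$. The arc used by $P$ is chosen, so $w_C(P)<w_C(Q)$. Again $w(P)<w(Q)$.

There are finitely many pairs $P,Q$, so $w$ realizes the system once $\varepsilon$ is small enough. ∎
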